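\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fin}{fin}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rs}{\mathbb{X}}
\newcommand{\srs}{\mathbb{Y}}
\newcommand{\OX}{\mathcal{O}_{\rs}}
\newcommand{\jets}[2]{\mathcal{O}_{#1,#2}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\ideal}{\mathfrak{I}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Direct Proof of Wildness]{A Direct Proof of the Wildness of\\ Automorphic Lie Algebras}
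\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duffield, Knibbeler and Lombardo that automorphic Lie algebras have wild representation type. One formula, involving values and first derivatives at three points of the Riemann surface, turns a pair of matrices into a representation, and Schur's lemma recovers the pair. No classification of Lie algebras or of quivers is used. A separate construction shows that the local quotients at each point are wild from an explicit order onwards.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $\Gamma$ act on a punctured compact Riemann surface $\rs$ and on a finite-dimensional complex Lie algebra $\lieg$. The equivariant holomorphic maps $\rs\to\lieg$ with at most poles at the punctures form a Lie algebra under the pointwise bracket, called an automorphic Lie algebra. These algebras come from the theory of integrable systems \cite{LM} and are examples of the equivariant map algebras of \cite{NSS}. They include the twisted current and loop algebras.

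Duffield, Knibbeler and Lombardo proved that automorphic Lie algebras are \emph{wild} \cite[Theorem 4.2]{DKL}. They construct a descending chain of ideals, find solvable ideals of unbounded dimension in the quotients, and then apply Makedonski\u{\i}'s classification of tame and wild finite-dimensional Lie algebras \cite{Mak}. The wild families of representations are supplied by that classification. Its proof is a case analysis using the Levi decomposition, tensor products of highest weight modules, and the wildness of several quivers with and without relations.

The purpose of this paper is to prove the theorem, for every non-zero $\lieg$ and in every genus, by writing the representations down. They are given by formula \eqref{eq:rho}. The only theorems used are Schur's lemma and the Riemann--Roch theorem, the latter to prescribe values and first derivatives at three points.

The formula combines two known ideas. The first is that differentiating at a point produces extensions between evaluation representations. This was used by Chari and Moura \cite{CM}, and the spaces of extensions were computed by Kodera \cite{Kod} for semisimple $\lieg$ and trivial $\Gamma$, and by Neher and Savage \cite{NS} for reductive $\lieg$. Kodera's formula, in which each point of the support contributes its own self-extensions, is the closest precedent for our use of three points, but we do not need to compute any space of extensions. The second idea is the classical encoding of two matrices in three square-zero matrices, which shows that $\C[t_0,t_1,t_2]/(t_0,t_1,t_2)^2$ is wild; see \cite{Dro,Rin} for the representation type of local algebras. We prove what we use of both.

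Section~\ref{sec:prelim} contains two short lemmas, and the theorem is proved in Section~\ref{sec:wildness}. The argument of \cite{DKL} shows in addition that wildness can be detected at any single point. We recover this in Section~\ref{sec:local}, again without \cite{Mak}; that section is not needed for the main theorem. Section~\ref{sec:directions} comments on the scope of the construction.

\section*{Notation}

Vector spaces and tensor products are over $\C$. The category of finite-dimensional representations of a Lie or associative algebra $\mfL$ is written $\fin\mfL$.

We fix a non-zero finite-dimensional Lie algebra $\lieg$, a compact connected Riemann surface $\srs$ of genus $g$, and a finite group $\Gamma$ acting on both by automorphisms, the action on $\srs$ being faithful. We also fix a non-empty finite $\Gamma$-invariant set $S\subset\srs$ and put $\rs=\srs\setminus S$. The stabiliser of a point $x$ is $\Gamma_x$. If $\OX$ is the algebra of meromorphic functions on $\srs$ without poles in $\rs$, the automorphic Lie algebra of these data is
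\[
\mfA=(\lieg\otimes\OX)^\Gamma,\qquad\text{where}\quad(\gamma a)(x)=\gamma\bigl(a(\gamma^{-1}x)\bigr).
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Wild Representation Type}

An object of $\fin\C[t_1,t_2]$ is a finite-dimensional vector space $M$ with two commuting operators. We call these operators $T_1,T_2$, whichever object is meant. We use the same definition of wildness as \cite{DKL}.

\begin{defn}
A Lie algebra $\mfL$ is \emph{wild} if there is an exact linear functor $F\colon\fin\C[t_1,t_2]\to\fin\mfL$ such that $F(M)$ is indecomposable whenever $M$ is, and $F(M)\cong F(M')$ only if $M\cong M'$.
\end{defn}

The following standard observation is how we check the last two conditions.

\begin{lem}\label{lem:criterion}
Let $F\colon\fin\C[t_1,t_2]\to\fin\mfL$ be an exact linear functor. Suppose that there are linear maps
\[
\Hom_{\mfL}(F(M),F(M'))\to\Hom_{\C[t_1,t_2]}(M,M'),\qquad\theta\mapsto\bar\theta,
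\]
preserving identities and composition, such that every endomorphism $\theta$ with $\bar\theta=0$ is nilpotent. Then $\mfL$ is wild.
\end{lem}

\begin{proof}
If $\theta$ is an isomorphism then so is $\bar\theta$. Now let $M$ be indecomposable. Then $F(M)\neq0$, because $\overline{\id}=\id_M\neq0$. If $e$ is an idempotent endomorphism of $F(M)$, the idempotent $\bar e$ is $0$ or $\id_M$. So one of the idempotents $e$ and $\id-e$ is nilpotent, and hence zero.
\end{proof}

\subsection{Equivariant Interpolation}

For $x\in\rs$ and $m\geq1$, let $\jets{x}{m}$ be the algebra of holomorphic germs at $x$ modulo those vanishing to order at least $m$. A local coordinate $z$ centred at $x$ identifies it with $\C[z]/(z^m)$. The image of $a\in\lieg\otimes\OX$ in $\lieg\otimes\jets{x}{m}$ is called its \emph{jet} at $x$.

The next lemma appears in \cite{NSS} for $m=1$, and in \cite[Section 5]{DKL} for a single point, where it is also derived from the Riemann--Roch theorem.

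\begin{lem}\label{lem:interpolation}
Let $X\subset\rs$ be a finite set of points in distinct $\Gamma$-orbits, and let $m\geq 1$. Taking jets defines a surjective homomorphism
\[
\mfA\to\bigoplus_{x\in X}(\lieg\otimes\jets{x}{m})^{\Gamma_x}.
\]
\end{lem}

\begin{proof}
For a divisor $D$ on $\srs$, let $L(D)$ be the space of meromorphic functions $f$ with $\operatorname{div}(f)+D\geq0$. The Riemann--Roch theorem gives $\dim L(D)=\deg D+1-g$ whenever $\deg D>2g-2$ \cite[Chapter VI]{Mir}. Put $Z=\Gamma X$ and regard $S$ and $Z$ as divisors. The jet map $L(nS)\to\bigoplus_{y\in Z}\jets{y}{m}$ has kernel $L(nS-mZ)$. For large $n$ this kernel has codimension $m|Z|$, so the map is surjective.

Given $j_x\in(\lieg\otimes\jets{x}{m})^{\Gamma_x}$ for each $x\in X$, we can therefore choose $b\in\lieg\otimes\OX$ with jet $j_x/|\Gamma_x|$ at each $x\in X$ and jet zero on $Z\setminus X$. The jet of $\gamma b$ at $x\in X$ is $j_x/|\Gamma_x|$ if $\gamma\in\Gamma_x$. Otherwise it is zero, since then $\gamma^{-1}x\in Z\setminus X$. Hence $\sum_{\gamma\in\Gamma}\gamma b\in\mfA$ has the prescribed jets.
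\end{proof}

\section{Wildness from Three Points}\label{sec:wildness}

In this section we prove the main theorem. We begin with two choices.

First, choose points $x_0,x_1,x_2\in\rs$ with trivial stabilisers and in distinct orbits. This is possible because each non-identity element of $\Gamma$ fixes only finitely many points. Write $a'(x_i)$ for the derivative of $a\in\mfA$ in a fixed local coordinate at $x_i$. By Lemma~\ref{lem:interpolation} with $m=2$, the six elements $a(x_i),a'(x_i)\in\lieg$ can be prescribed arbitrarily.

Second, choose an irreducible $V\in\fin\lieg$ on which $\lieg$ does not act by zero. One exists because the quotient of $\lieg$ by a maximal proper ideal is one-dimensional or simple: take a non-zero character of this quotient in the first case and its adjoint representation in the second. Put $W=V\otimes V\otimes V$, with the factors numbered $0,1,2$. For $A\in\lieg$, let $A^{(i)}$ be the operator on $W$ given by $A$ acting on factor $i$.

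\begin{thm}[{\cite[Theorem 4.2]{DKL}}]\label{thm:wild}
Every automorphic Lie algebra $\mfA$ is wild.
\end{thm}

\begin{proof}
For $M\in\fin\C[t_1,t_2]$, define operators on $M\oplus M$ by
\[
N_0=\begin{pmatrix}0&\id\\0&0\end{pmatrix},\qquad
N_1=\begin{pmatrix}0&T_1\\0&0\end{pmatrix},\qquad
N_2=\begin{pmatrix}0&T_2\\0&0\end{pmatrix},
\]
so that $N_iN_j=0$ for all $i,j$. Let $a\in\mfA$ act on $F(M)=W\otimes(M\oplus M)$ by
\begin{equation}\label{eq:rho}
\rho(a)=\sum_{i=0}^{2}\Bigl(a(x_i)^{(i)}\otimes\id+a'(x_i)^{(i)}\otimes N_i\Bigr).
\end{equation}
Each of the three summands is a representation, because $N_i^2=0$ and $[a,b]'=[a',b]+[a,b']$. Operators from different summands commute, because they involve different factors of $W$ and the $N_i$ commute. Thus $\rho$ is a representation. Setting $F(u)=\id_W\otimes(u\oplus u)$ on morphisms makes $F$ an exact linear functor.

Let $\theta\colon F(M)\to F(M')$ be a morphism. Since $a(x_i)$ and $a'(x_i)$ can be prescribed arbitrarily, $\theta$ intertwines each of the operators
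\[
A^{(i)}\otimes\id\qquad\text{and}\qquad A^{(i)}\otimes N_i\qquad(A\in\lieg,\ i=0,1,2).
\]
By Schur's lemma, applied to each factor of $W$ in turn, the first family forces $\theta=\id_W\otimes h$ for a linear map $h\colon M\oplus M\to M'\oplus M'$. The second family, with $A$ acting non-trivially on $V$, then gives $hN_i=N_ih$. For $i=0$ this says that
\[
h=\begin{pmatrix}u&v\\0&u\end{pmatrix}
\]
for some linear maps $u,v\colon M\to M'$, and for $i=1,2$ it says that $uT_i=T_iu$. So $\bar\theta=u$ is a morphism $M\to M'$. The assignment $\theta\mapsto\bar\theta$ is linear and preserves identities and composition, and an endomorphism with $\bar\theta=0$ satisfies $\theta^2=0$. By Lemma~\ref{lem:criterion}, $\mfA$ is wild.
\end{proof}

\begin{rem}
The relation $T_1T_2=T_2T_1$ was never used. The same functor therefore preserves indecomposability and reflects isomorphism on all finite-dimensional representations of the free algebra $\C\langle t_1,t_2\rangle$.
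\end{rem}

\begin{exam}
Let $\lieg=\mathfrak{sl}_2(\C)$ and $\rs=\C$, and let $\Gamma$ be a finite group of rotations about the origin, with any action on $\lieg$. We may take $(x_0,x_1,x_2)=(1,2,3)$ and $V=\C^2$. Then \eqref{eq:rho} assigns a $16n$-dimensional representation of the twisted current algebra $(\lieg\otimes\C[z])^\Gamma$ to each pair of $n\times n$ matrices. Two pairs give isomorphic representations exactly when they are simultaneously similar.
\end{exam}

\section{The Wildness of the Local Quotients}\label{sec:local}

Now let $x\in\rs$ be any point, put $\nu=|\Gamma_x|$, and let $\ideal_{x,m}$ be the ideal of elements of $\mfA$ vanishing to order at least $m$ at $x$. The group $\Gamma_x$ is cyclic, with generator $\gamma_0$ say, and there is a local coordinate $z$ centred at $x$ such that $z\circ\gamma_0=\zeta z$ for a primitive $\nu$-th root of unity $\zeta$ \cite[Section III.3]{Mir}. Consider the Lie algebra
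\[
\mfL=\bigoplus_{k\geq0}\lieg_{\bar k}\,z^k,\qquad\lieg_{\bar k}=\{A\in\lieg:\gamma_0A=\zeta^kA\},
\]
graded by the power of $z$. Lemma~\ref{lem:interpolation} with $X=\{x\}$ says that
\begin{equation}\label{eq:quotient}
\mfA/\ideal_{x,m}\cong\mfL/\mfL_{\geq m}.
\end{equation}
This is the description of the quotients as twisted truncated current algebras in \cite[Corollary 5.4]{DKL}. To see that they are wild we glue isomorphic subrepresentations of a cyclic representation, a classical device for associative algebras; compare \cite{Jans}.

\begin{thm}\label{thm:local}
For every $x\in\rs$ and every $m>7|\Gamma_x|$, the Lie algebra $\mfA/\ideal_{x,m}$ is wild.
\end{thm}

\begin{proof}
Choose $r\in\{1,\dots,\nu\}$ with $\lieg_{\bar r}\neq0$ and put $d=2r+5\nu<m$. Let $U=\bigoplus_{k\geq0}U_k$ be the enveloping algebra of $\mfN=\mfL_{\geq1}$, graded by the total power of $z$, so that $U_0=\C$. It is a graded representation of $\mfL$, in which $\mfN$ acts by left multiplication and $\lieg_{\bar0}$ by the derivations extending its adjoint action. By \eqref{eq:quotient}, $P=U/U_{>d}$ is a finite-dimensional representation of $\mfA/\ideal_{x,m}$.

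Put $E=\lieg_{\bar r}\otimes\lieg_{\bar r}$ and define $\lieg_{\bar0}$-equivariant maps
\[
\tau_i\colon E\to U_d,\qquad\tau_i(A\otimes B)=(Az^{r+i\nu})(Bz^{r+(5-i)\nu}),\qquad i=0,1,2.
\]
By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in a homogeneous basis of $\mfN$, ordered by increasing degree, are linearly independent. Hence the $\tau_i$ are injective and the sum of their images is direct.

For $M\in\fin\C[t_1,t_2]$, let $\mfL$ act on the first factor of $P\otimes M$, and let $F(M)$ be the quotient of $P\otimes M$ by the span of the elements
\begin{equation}\label{eq:relations}
\tau_i(w)\otimes v-\tau_0(w)\otimes T_iv\qquad(w\in E,\ v\in M,\ i=1,2).
\end{equation}
This span is stable under $\lieg_{\bar0}$, and is killed by $\mfN$ since it lies in the top degree. So $F(M)$ is a graded representation of $\mfA/\ideal_{x,m}$, with $1\otimes M$ in degree zero, and $F$ is a linear functor. Choose a vector space complement $Q$ of $\tau_1(E)\oplus\tau_2(E)$ in $P$ containing $\tau_0(E)$. The span of \eqref{eq:relations} is the graph of a linear map from $(\tau_1(E)\oplus\tau_2(E))\otimes M$ to $Q\otimes M$, so the natural map $Q\otimes M\to F(M)$ is bijective. It follows that $F$ is exact, and that $\tau_0(E)\otimes M$ embeds in $F(M)$.

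Given a morphism $\theta\colon F(M)\to F(M')$, let $1\otimes\bar\theta v$ be the degree zero component of $\theta(1\otimes v)$. For $p\in U_k$ we have
\begin{equation}\label{eq:leading}
\theta(p\otimes v)=p\cdot\theta(1\otimes v)=p\otimes\bar\theta v+(\text{terms of degree}>k).
\end{equation}
Thus the linear assignment $\theta\mapsto\bar\theta$ preserves identities and composition, and an endomorphism with $\bar\theta=0$ raises degrees and is nilpotent. For $k=d$ there are no higher terms in \eqref{eq:leading}. Applying $\theta$ to \eqref{eq:relations} therefore gives
\[
0=\tau_i(w)\otimes\bar\theta v-\tau_0(w)\otimes\bar\theta T_iv=\tau_0(w)\otimes(T_i\bar\theta-\bar\theta T_i)v
\]
in $F(M')$. Taking $w\neq0$ shows that $\bar\theta$ is a morphism $M\to M'$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

The bound on $m$ was chosen to keep the proof short. It is not optimal, and smaller values can be read off from \cite{Mak}.

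\section{Further Directions}\label{sec:directions}

\subsection{Equivariant Map Algebras}

It was anticipated in \cite{DKL} that wildness extends to equivariant map algebras. The proof of Theorem~\ref{thm:wild} applies when $\rs$ is any irreducible complex affine variety of positive dimension with a faithful action of $\Gamma$, and $\OX$ is its coordinate ring. The points with trivial stabiliser form a dense open set, and $a'(x_i)$ is taken along a non-zero tangent vector at $x_i$. In Lemma~\ref{lem:interpolation} one puts $\jets{x}{m}=\OX/\mathfrak{m}_x^m$, where $\mathfrak{m}_x$ is the maximal ideal of $x$, and the Chinese remainder theorem takes the place of the Riemann--Roch theorem.

\subsection{Bricks}

The study of bricks, that is, representations with only scalar endomorphisms, is proposed in \cite[Section 7]{DKL}. The non-zero representations \eqref{eq:rho} are never bricks, since they have the endomorphism $\id_W\otimes N_0$. Our construction therefore does not decide for which $\lieg$ the classification of bricks is itself a wild problem.

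\end{document}
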